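\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Two Length Scales in the Coarsening of Stripes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation between translational and orientational order in coarsening stripe patterns is studied analytically. An inequality is proved that bounds the radial line shape of the structure factor from below, at every scale, in terms of the orientational correlation length $\xi_r$. It holds for any dynamics and is sharp up to a constant. If the amplitude saturates, scaling with one length requires a Porod tail, whereas the squared Lorentzian used to fit simulations requires a second, longer length. A line of rms width $\sigma$ and an amplitude variance $O(\sigma^2)$ imply $\xi_r\ge c\sigma^{-2}$, so that $\sigma\sim t^{-1/5}$ then forces $\xi_r$ to grow at least as $t^{2/5}$. A limit on the rate of ordering from random initial conditions, valid at each time, is also derived.
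\end{abstract}
\maketitle

The ordering that follows a quench is usually described by one growing length, the size of a typical domain. A state of stripes, such as the rolls of Rayleigh-B\'enard convection, breaks both translational and rotational symmetry, and so offers two candidates. One is the inverse of the radial width $\delta q$ of the structure factor. The other is the distance $\xi_r$ over which the direction of the stripes is correlated. In this paper we ask when these lengths can be proportional, and how far apart they must be otherwise. The answer follows from the geometry of stripes, and therefore applies far from equilibrium, where there is no free energy to argue from.

The usual models for the two dimensional order parameter $\psi$ are the Swift-Hohenberg equation \cite{SH}
\begin{equation}
\dot\psi=\epsilon\psi-(\nabla^2+1)^2\psi-\psi^3 ,\label{SH}
\end{equation}
which is potential, and the nonpotential equation of Greenside and Cross \cite{GC}
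\begin{equation}
\dot\psi=\epsilon\psi-(\nabla^2+1)^2\psi+3|\nabla\psi|^2\nabla^2\psi .\label{GC}
\end{equation}
Either may be coupled to a mean flow.

For eq.~\ref{SH} Elder et al.\ \cite{EVG} found $\delta q^{-1}\sim t^{1/5}$. This is slower than the $t^{1/2}$ of phase diffusion, and than the $t^{1/4}$ expected when the transverse diffusion constant vanishes \cite{CN}. Cross and Meiron \cite{CM}, fitting the peak to a squared Lorentzian, obtained the same exponent for the nonpotential models. There they also found evidence that $\xi_r\sim t^{1/2}$, while in the potential case $\xi_r$ remained roughly proportional to $\delta q^{-1}$. Later work separated the exponents of $\xi_r$ and $\delta q^{-1}$ for eq.~\ref{SH} as well, giving $1/4$ against $1/5$ at $\epsilon=0.25$ \cite{CB} and $0.36$ against $0.24$ at $\epsilon=0.1$ \cite{QM}. Closer to threshold a single exponent $1/3$ was reported \cite{BV}. The fluid equations gave $0.54$ against $0.12$ \cite{P}. All of these findings are numerical, and we know of no theorem connecting the two lengths.

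We work in a periodic square of side $\Lambda$ and denote spatial averages by $\langle\cdot\rangle$. Let $u$ be the pattern with its higher harmonics filtered out, in units in which ideal stripes have wavenumber and amplitude one. All that we require is that $u$ be real and contain only wavevectors $|q|\le2$. The structure factor is $S(q)=|\hat u(q)|^2$, with $\sum_qS(q)=\langle u^2\rangle$. We describe the line shape by
\begin{equation}
M(s)=\sum_q S(q)\min\{1,\;s^2(|q|-1)^2\},\qquad s\ge1,
\end{equation}
which measures the loss of translational coherence over a distance $s$. The second moment of the line is $\sigma^2=M(1)$. The saturation of the amplitude is measured by
\begin{equation}
V=\langle(I-1)^2\rangle,\qquad I=u^2+|\nabla u|^2 .
\end{equation}
The field $I$ is the one used to locate defects in refs.~\cite{HSG,BV}.

For the orientation put $D=\partial_1+i\partial_2$, $\bar D=\partial_1-i\partial_2$ and $u_j=D^ju$. The combination
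\begin{equation}
w=u_1^2-uu_2 ,
\end{equation}
known from fringe analysis \cite{L}, equals $e^{2i\theta}$ for ideal stripes with normal at angle $\theta$. We define $z=e^{2i\theta}=w/|w|$, with $z=1$ where $w=0$. The correlation function $C_2(r)$ is the average of $\langle z(x+h)\bar z(x)\rangle$ over $|h|=r$. As in ref.~\cite{CM}, $\xi_r$ is the first separation at which $C_2=1/2$; it is infinite if there is none. Any other estimate $z'$ of the orientation changes $C_2$ by at most $2\langle|z-z'|^2\rangle^{1/2}$.

Our main result is the following. {\em There are absolute constants $C,c>0$ such that for every pattern $u$, every box size, every $s\ge1$ and every $r>0$,}
\begin{equation}
[1-C_2(r)]^2\le C\left(\eta^{1/2}+\eta\,\frac rs\right),\qquad \eta=V+M(s).\label{main}
\end{equation}
{\em In particular, taking $r=\xi_r$,}
\begin{equation}
V+M(s)\ge c\,\min\{1,\;s/\xi_r\}.\label{porod}
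\end{equation}
By Jensen's inequality the same holds when $S$, $V$ and $C_2$ are averaged over an ensemble. Linear growth in $s$ is Porod's law, the signature of sharp walls \cite{B}. Eq.~\ref{porod} makes it a lower bound for all stripe patterns, with no assumption about the kind of defects present.

Three consequences follow. First, suppose that $V\to0$, $\delta q\to0$, and that the distribution of $\kappa=(|q|-1)/\delta q$, weighted by $S$, converges weakly to a probability distribution $F$. Then $\Gamma=\liminf\xi_r\delta q$ is positive, and
\begin{equation}
\int\min\{K^2,\kappa^2\}\,dF\ge c\,\min\{K^2,\;K/\Gamma\}\qquad\text{for all }K>0.\label{scal}
\end{equation}
If the weight of $F$ beyond $|\kappa|=K$ is $o(1/K)$, the left side is $o(K)$, and so $\xi_r\delta q\to\infty$. For a squared Lorentzian this weight falls as $K^{-3}$. Thus {\em a pattern with saturating amplitude and a squared Lorentzian scaling function must have a second, longer length scale.}

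Second, the separation can be quantified. Whenever $\sigma^2$ and $V$ are less than $c/2$,
\begin{equation}
\xi_r\ge\frac{c}{2\sigma\max\{\sigma,V^{1/2}\}} .\label{two}
\end{equation}
If $\sigma\sim t^{-n_\sigma}$, $V\sim t^{-n_V}$ and $\xi_r\sim t^{n_r}$, with $n_\sigma,n_V>0$, this gives
\begin{equation}
n_r\ge n_\sigma+\min\{n_\sigma,\;n_V/2\}.\label{exp}
\end{equation}

Third, ordering from independent random initial values obeys
\begin{equation}
\mathbb E\,[V+M(s)]\ge c_1\min\{1,\;s/t\}\qquad(t\ge1,\ s\ge1,\ \Lambda\ge C_1t),\label{dyn}
\end{equation}
where $\mathbb E$ averages over initial conditions. This holds unconditionally for eq.~\ref{SH}, and for eq.~\ref{GC} provided its solutions stay bounded in the sense stated below. Unlike coarsening bounds of the Kohn-Otto type \cite{KO}, it holds at each time and needs no potential.

A heuristic picture behind eq.~\ref{two} is familiar from smectics \cite{dG}. Bending the stripe normal on a scale $\xi_r$ at fixed wavelength takes a density $1/\xi_r$ of dislocations, whose spacing is $\xi_r^{1/2}$. Our proof does not identify defects. It adapts the entropy method for the eikonal equation \cite{JK}. The closest work is that of Goldman, Merlet, Pegon and Serfaty \cite{GMPS}, who proved compactness for director fields of bounded Aviles-Giga energy. The combination $Dz+\frac12\bar Dz^2$ below is the production of their first nontrivial even entropy. Its use to control fourth powers of increments is also theirs, following ref.~\cite{LP}, and is related to the K\'arm\'an-Howarth argument of ref.~\cite{GJO}. What we add is a bound on this production, at an arbitrary scale $s$, from the spectrum and amplitude of the oscillating field alone.

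We now prove eq.~\ref{main}, in five steps. Fix $s\ge1$, and let $C$ stand for various absolute constants. Write $O_2$ for any function whose mean square is at most $C\eta$, and $O_1$ for any function whose mean modulus is at most $C\eta$. Each class is preserved by bounded factors and by convolution with kernels of bounded $L^1$ norm. The product of two $O_2$ functions is $O_1$. Derivatives of $z$ are taken in the sense of distributions.

The first step shows that $u$ is locally close to ideal stripes. Put $\ell=(1+\nabla^2)u$ and $\ell_j=D^j\ell$. On the spectrum of $u$ we have $|1-q^2|\le3\,\big||q|-1\big|$, and $M(1)\le M(s)$. Hence $\ell$ and its derivatives are $O_2$. The same is true of $I-1$ and its derivatives, since their spectrum lies in $|q|\le4$.

Large values of $u$ are handled as follows. Choose a Schwartz function $\Phi$ whose Fourier transform is one on $|q|\le2$, and let $\Psi=\sum_{j\le3}|\nabla^j\Phi|$. Then $N=\sum_{j\le3}|\nabla^ju|$ satisfies $N\le\Psi*|u|$. Let $b$ equal $|u|$ where $|u|>2$ and vanish elsewhere. Then $b^2\le\frac43|I-1|$, so $\langle b^4\rangle\le2V$. With $N_0=4\int\Psi\ge1$ we have $N\le N_0/2+\Psi*b$. On the set ${\cal E}=\{N>N_0\}$ this gives $N\le2\Psi*b$, and therefore
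\begin{equation}
\langle N^4\,1_{\cal E}\rangle\le CV .
\end{equation}
Any fixed polynomial of degree at most two in $u$ and its first three derivatives is thus $O_2$ when restricted to ${\cal E}$. Outside ${\cal E}$ these derivatives are bounded. In particular the product of any of them with $\ell$ or $\nabla\ell$ is $O_2$.

Using $\bar Du_{j+1}=\ell_j-u_j$ and $I=u^2+u_1\bar u_1$, differentiation gives
\begin{align}
X&\equiv uu_1+\bar u_1u_2=DI-u_1\ell ,\nonumber\\
W&\equiv u_1^2+\bar u_1u_3=DX-u_2\ell ,\nonumber\\
Y&\equiv|u_2|^2-u^2=\bar DX-u\ell-\bar u_1\ell_1 ,\\
\bar Dw&=-X+2u_1\ell-u\ell_1 .\nonumber
\end{align}
All four expressions are $O_2$. So is $Dw=u_1u_2-uu_3$, which by Parseval's identity has the same norm as $\bar Dw$. We also have the algebraic identities
\begin{align}
|w|^2&=I^2+u^2Y-2u\,{\rm Re}(\bar u_1X),\nonumber\\
Iu_2+wu&=u_1X ,\\
Iu_3+wu_1&=u_1W-u\,Dw .\nonumber
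\end{align}
Since $|w-z|\le\big||w|^2-1\big|$, the first shows that $w-z$ is $O_2$ outside ${\cal E}$. It is also $O_2$ on ${\cal E}$. Let $U_j$ equal $u_j$ outside ${\cal E}$ and zero on ${\cal E}$, for $0\le j\le3$. These fields are bounded, $u_j=U_j+O_2$, and the identities give
\begin{equation}
w=z+O_2,\qquad U_2=-zU_0+O_2,\qquad U_3=-zU_1+O_2 .\label{loc}
\end{equation}
It follows that
\begin{equation}
U_0^2+|U_1|^2=1+O_2,\quad U_1^2-U_0U_2=z+O_2,\quad U_2^2-U_1U_3=z^2+O_2 .\label{quad}
\end{equation}

The second step brings in the scale $s$. Let $a$ be the part of $u$ with $\big||q|-1\big|\le1/s$, and put $a_j=D^ja$, $f=(1+\nabla^2)a$ and $f_j=D^jf$. By the definition of $M(s)$, the difference $u-a$ and its derivatives are $O_2$, while $f$ and $f_1$ are $s^{-1}O_2$. From $\bar Da_{j+1}=f_j-a_j$ one verifies
\begin{align}
\bar D(a_1^2-aa_2)+D(a^2+|a_1|^2+af)&=4a_1f ,\\
\bar D(a_2^2-a_1a_3)+D(a_1^2-aa_2+a_1f_1-3a_2f)&=-4a_3f .
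\end{align}
For $f=0$ these are conservation laws of the Helmholtz equation. We have no pointwise bound on $a$, so we substitute $a_j=U_j+O_2$ and keep the quadratic errors as $O_1$ terms. With $g=4U_1f=s^{-1}O_2$, eqs.~\ref{loc} and \ref{quad} yield
\begin{align}
\bar Dz&=g+\bar D\alpha+D\beta+\gamma ,\label{A}\\
\bar Dz^2+Dz&=zg+\bar D\alpha'+D\beta'+\gamma' .\label{B}
\end{align}
Here $\alpha,\beta,\alpha',\beta'$ are of the form $O_2+O_1$, and $\gamma,\gamma'$ are $s^{-1}O_1$. The source $g$ is only of order $\eta^{1/2}/s$, which is too large for our purpose. It appears in both equations, however, and can be eliminated.

The third step shows that $z$ varies little over distances up to $s$. Let $Q=q_1+iq_2$, and let $B$ be the Beurling transform. This is the Fourier multiplier $Q/\bar Q$, set to zero at $q=0$, so that $B\bar D=D$. It does not increase the mean square. By the Calder\'on-Zygmund theorem \cite{S}, the area fraction on which $|B\phi|>\lambda$ is at most $C\langle|\phi|\rangle/\lambda$ for any $\phi$. The constant does not depend on $\Lambda$, because the multiplier is scale invariant.

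Regard a displacement $h$ as a complex number, and write $\delta_h\phi=\phi(\cdot+h)-\phi$ and $A_h\phi=\int_0^1\phi(\cdot+\tau h)\,d\tau$. Then $\delta_h=A_h(h\cdot\nabla)=\frac12A_h(h+\bar hB)\bar D$, and eq.~\ref{A} gives
\begin{equation}
\delta_hz=\tfrac12A_h(h+\bar hB)(g+\gamma)+\delta_h\alpha+B\delta_h\beta .
\end{equation}
For $|h|\le s$ the right side is a sum $H+H'$, where $H=O_2$ and the area fraction on which $|H'|>\lambda$ is at most $C\eta/\lambda$. Since $|\delta_hz|\le2$, we have $|\delta_hz|\le|H|+\min\{2,|H'|\}$. Integrating the distribution function of the last term,
\begin{equation}
\langle|\delta_hz|^2\rangle\le C\eta+C\int_0^2\lambda\,\frac\eta\lambda\,d\lambda\le C\eta\qquad(|h|\le s).\label{inc}
\end{equation}

The fourth step eliminates $g$. Fix a smooth probability density $m$ supported in the unit disc, and let $[\,\cdot\,]$ denote convolution with $s^{-2}m(\cdot/s)$. Put $Z=[z]$. By eq.~\ref{inc},
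\begin{equation}
|Z|\le1,\qquad Z-z=O_2,\qquad [z^2]-z^2=O_2,\qquad\nabla Z=s^{-1}O_2 .\label{Z}
\end{equation}
Let ${\cal R}$ stand for any expression of the form $\bar DO_2+DO_2+s^{-1}O_1$. Since $\nabla[O_1]=s^{-1}O_1$, smoothing eqs.~\ref{A} and \ref{B} gives
\begin{equation}
\bar DZ=[g]+{\cal R},\qquad\bar D[z^2]+DZ=[zg]+{\cal R}.\label{sm}
\end{equation}
The product $Z{\cal R}$ is again of the form ${\cal R}$. Indeed $Z\bar D\phi=\bar D(Z\phi)-\phi\bar DZ$, where the last term is $s^{-1}O_1$ if $\phi=O_2$, and likewise for $D$. Furthermore $[zg]-Z[g]$ is an average over $|h|\le s$ of $\{z(x-h)-Z(x)\}g(x-h)$. This is $s^{-1}O_1$ by eqs.~\ref{inc} and \ref{Z} and the Schwarz inequality.

We multiply the first of eqs.~\ref{sm} by $Z$ and subtract it from the second, obtaining $\bar D[z^2]-\frac12\bar DZ^2+DZ={\cal R}$. Eq.~\ref{Z} lets us remove the smoothing. With $y=z^2/2$, and new functions $\alpha,\beta,\gamma$, the result is
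\begin{equation}
Dz+\bar Dy=\bar D\alpha+D\beta+\gamma,\qquad\alpha,\beta=O_2,\quad\gamma=s^{-1}O_1 .\label{ent}
\end{equation}

The last step compares the spectra of $z$ and $y$. For $q\ne0$ put $\omega=\bar Q/Q$. Eq.~\ref{ent} reads $\hat z+\omega\hat y=\omega\hat\alpha+\hat\beta+\hat\gamma/(iQ)$. As $|\omega|=1$,
\begin{equation}
|\hat z|^2-|\hat y|^2={\rm Re}\left\{\Big(\omega\hat\alpha+\hat\beta+\frac{\hat\gamma}{iQ}\Big)\,\overline{(\hat z-\omega\hat y)}\right\}.
\end{equation}
Multiply by $1-J_0(|q|r)$, where $J_0$ is the Bessel function, and sum over $q$. Let $\Theta=\theta(x+h)-\theta(x)$, and let double brackets average over $x$ and over $|h|=r$. The left side becomes
\begin{equation}
\langle\!\langle(1-\cos2\Theta)-\tfrac14(1-\cos4\Theta)\rangle\!\rangle=2\langle\!\langle\sin^4\Theta\rangle\!\rangle\ge\tfrac12[1-C_2(r)]^2 .
\end{equation}
On the right, $\alpha$ and $\beta$ contribute at most $C\eta^{1/2}$, since $0\le1-J_0\le2$.

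For the terms in $\gamma$, let $G_r(x)=1/[2\pi(x_1+ix_2)]$ in the disc $|x|<r$, and $G_r=0$ outside. Then $DG_r$ is a delta function at the origin minus the uniform probability measure on $|x|=r$. Hence $G_r$ and $\bar G_r$ have Fourier transforms $(1-J_0)/(iQ)$ and $(1-J_0)/(i\bar Q)$, and $\int|G_r|=r$. The terms in $\gamma$ are the real part of $\langle(G_r*\gamma)\bar z\rangle-\langle(\bar G_r*\gamma)\bar y\rangle$. This is at most $\frac32r\langle|\gamma|\rangle\le C\eta r/s$, which completes the proof of eq.~\ref{main}.

The first two consequences follow by choosing $s$. For eq.~\ref{scal} take $s=1/(K\delta q)$, which eventually exceeds one. Since $\langle u^2\rangle\le\langle I\rangle\to1$, we have $\limsup M(s)\le\int\min\{1,\kappa^2/K^2\}\,dF$. Eq.~\ref{porod}, along a sequence on which $\xi_r\delta q\to\Gamma$, then gives the claim. Letting $K\to\infty$ excludes $\Gamma=0$. For eq.~\ref{two} use $M(s)\le s^2\sigma^2$ and take $s=\max\{1,V^{1/2}/\sigma\}$. Then $\eta\le2s^2\sigma^2<c$, so eq.~\ref{porod} requires $\xi_r\ge cs/\eta\ge c/(2s\sigma^2)$. If $\sigma=0$, letting $s\to\infty$ gives $\xi_r=\infty$.

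Eqs.~\ref{porod} and \ref{two} cannot be improved, apart from constants, in the class of all patterns. Divide the box into a checkerboard of squares of side $L\gg1$, filled alternately with horizontal and vertical stripes of unit amplitude. Give the squares independent uniform phases, and wavenumbers $1+k$ drawn independently with $|k|\le1/4$. Apply a smooth filter equal to one for $|q|\le3/2$ and zero for $|q|\ge2$. At a distance $d$ from the walls the filter changes the field and its derivatives by $O((1+d)^{-2})$. Hence $C_2$ differs from the correlation function of the checkerboard by $O(1/L)$, and $\xi_r$ is of order $L$.

The random phases remove the interference between squares. The mean spectrum is then a sum of single-square diffraction peaks, each with a fraction $O(1/(Lp))$ of its weight farther than $p$ from its center. Therefore
\begin{equation}
\mathbb E\,V\le C(L^{-1}+\mathbb E\,k^2),\qquad\mathbb E\,M(s)\le C(s/L+s^2\,\mathbb E\,k^2).
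\end{equation}
With $k=0$, eq.~\ref{porod} is saturated for all $1\le s\le L$ at once. Alternatively let $k/\delta$ have a squared Lorentzian density, conditioned on $|k|\le1/4$, and take $L=\delta^{-2}$ with $\delta\to0$. The diffraction peaks are then much narrower than $\delta$, so the line shape converges to the squared Lorentzian. Moreover $\sigma$ is of order $\delta$, $V=O(\delta^2)$, and $\xi_r$ is of order $\delta^{-2}$. This saturates eq.~\ref{two}.

We turn to the dynamical bound, eq.~\ref{dyn}. The initial condition is $\psi(x,0)=\sum_j\nu_j\chi(x-x_j)$. The points $x_j$ form a square mesh of fixed spacing fitting the box, and $\chi$ is a fixed smooth radial function of compact support. The $\nu_j$ are independent and identically distributed, with $|\nu_j|\le1$. We obtain $u$ from $\psi$ by rescaling length and amplitude and applying a fixed radial Schwartz filter with spectrum in $|q|\le2$. The scale factors may depend on time, provided they are nonrandom and stay in a compact subset of $(0,\infty)$. For eq.~\ref{GC} we assume that all data with $|\nu_j|\le1$ give smooth solutions that are bounded, with their first and second derivatives, uniformly in $t$ and $\Lambda$. The constants may now depend on these choices and on $\epsilon$, but not on $t$, $s$ or $\Lambda$.

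The proof combines eq.~\ref{main} with a standard weighted estimate for the spreading of disturbances. Extend the fields periodically, fix a point $x$, and use the weight $\rho(x')=\exp[-(1+|x'-x|^2)^{1/2}]$. Its first and second derivatives are bounded by $C\rho$. Integration by parts and Young's inequality give, for any smooth periodic $v$,
\begin{align}
\int\rho|\nabla v|^2&\le\int\rho|v||\nabla^2v|+C\int\rho v^2,\nonumber\\
-\int\rho v(\nabla^2+1)^2v&\le-\tfrac12\int\rho(\nabla^2v)^2+C\int\rho v^2 .\label{wt}
\end{align}
For eq.~\ref{SH}, taking $v=\psi$ and using the cubic damping gives $\frac d{dt}\int\rho\psi^2\le C-\int\rho\psi^2$. Thus in both models $\int\rho\psi^2$ is bounded uniformly in $x$ and $t$. Consequently so are $u$, its derivatives, and $w$.

Take $r=Rt$ with $R$ a large constant, and $\Lambda\ge4r$. Let $\psi'$ be the solution obtained by setting $\nu_j=0$ at mesh points farther than $r/3$ from $x$, and put $v=\psi-\psi'$. In eq.~\ref{SH} the difference of the cubic terms has the favorable sign. In eq.~\ref{GC} the difference of the nonlinear terms is at most $C(|\nabla v|+|\nabla^2v|)$. In either case eq.~\ref{wt} gives $\frac d{dt}\int\rho v^2\le C\int\rho v^2$, so that $\int\rho v^2\le Ce^{Ct-r/4}$. The $L^2$ norm of $v$ within a distance $r/8$ of $x$ is then at most $Ce^{Ct-r/16}$. More distant points contribute $O(1/r)$ through the filter. For large $R$ we conclude that $|w(x)-w'(x)|\le C/R$, where $w'$ is computed from $\psi'$.

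The approximations $w'$ constructed at two points a distance $r$ apart depend on disjoint sets of the $\nu_j$. The covariance of $w$ at such points is therefore $O(1/R)$. The mean $\mathbb E\,w$ has the periodicity of the mesh. Its spatial average vanishes, because a quarter turn preserves the ensemble and reverses the sign of $w$. Its contribution to the angle-averaged correlation is thus $O(r^{-1/2})$, by the decay of $J_0$. Since $w=z+O_2$,
\begin{equation}
\mathbb E\,C_2(Rt)\le CR^{-1/2}+C(\mathbb E\,\eta)^{1/2}.
\end{equation}
Fix $R$ so that the first term is below $1/4$. Either $\mathbb E\,\eta$ exceeds a fixed positive constant, or $\mathbb E\,C_2(Rt)\le1/2$ and eq.~\ref{main} applies at $r=Rt$. Both alternatives give eq.~\ref{dyn}. In particular $\mathbb E(\sigma^2+V)\ge c_1/t$. When $V=O(\sigma^2)$, the rms width can never fall below the $t^{-1/2}$ law of phase diffusion by more than a constant factor.

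We can now return to the simulations. The variance $V$ has not to our knowledge been reported, so the comparison involves an assumption about it. If the squared Lorentzian of ref.~\cite{CM} describes the whole peak in the nonpotential case, then $\sigma\propto\delta q$ and $n_\sigma=1/5$. Any decay of $V$ then forces the second length that Cross and Meiron observed. If $V=O(\sigma^2)$, eq.~\ref{exp} gives $n_r\ge2/5$, to be compared with their $1/2$. Conversely, $n_r=1/2$ then implies $n_\sigma\le1/4$. The exponent of ref.~\cite{CN} thus reappears as a ceiling, without the vanishing of the transverse diffusion constant that ref.~\cite{CM} looked for and did not find. In ref.~\cite{P} the translational length was obtained from the second moment, and its exponent $0.12$ would imply $n_r\ge0.24$, against the measured $0.54$.

In the potential case the inequality makes a prediction about the wings of the peak. At $\epsilon=0.25$ both $1/\xi_r$ and the density of walls decay as $t^{-1/4}$ \cite{HSG,CB}. If $V$ follows the wall density, eq.~\ref{exp} gives $n_\sigma\le1/8$, although the half width decays as $t^{-1/5}$. The squared Lorentzian must then fail in the wings, which a fit over a few half widths need not detect. Likewise, scaling with a single length, as reported near threshold \cite{BV}, requires a scaling function with a tail at least as heavy as Porod's, in the sense of eq.~\ref{scal}.

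We have not derived the exponents $1/5$ and $1/2$ separately, nor shown that coarsening continues indefinitely. Eqs.~\ref{main}--\ref{exp} constrain the exponents and the line shape for every dynamics, including mean flow and the full fluid equations. Eq.~\ref{dyn} does not cover mean flow, whose long range spoils the weighted estimate. The remaining dynamical question is what selects between the two ways of satisfying eq.~\ref{porod}, a Porod tail or a second length.

\end{document}
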